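# Rank 2 Amalgams and Fusion Systems: A Shorter Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof, at every prime, of van Beek's classification of fusion systems generated by the normalizers of two $\mathrm{Aut}_{\mathcal F}(S)$-invariant essential subgroups. The amalgam analysis is direct and needs no minimal counterexample or computer calculation.

## 1. Introduction

A saturated fusion system with trivial $p$-core has at least two essential subgroups. If two of these are invariant under $\mathrm{Aut}_{\mathcal F}(S)$, their normalizers form a rank 2 amalgam resembling the parabolic amalgam of a group of Lie type. Van Beek [vB24] determined the systems arising in this way. His is the only proof known to us, and our purpose is to shorten it.

Recall that a *local $\mathcal{CK}$-system* is a saturated fusion system in which every simple section of an automizer is a known simple group.

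**Main Theorem** (van Beek). *Let $\mathcal F$ be a local $\mathcal{CK}$-system on a $p$-group $S$, with $\mathrm{Aut}_{\mathcal F}(S)$-invariant essential subgroups $Q_1,Q_2$. Put $\mathcal F_0=\langle N_{\mathcal F}(Q_1),N_{\mathcal F}(Q_2)\rangle_S$ and suppose $O_p(\mathcal F_0)=1$. For $H=\mathrm{Out}_{\mathcal F}(Q_i)$ and $T\in\mathrm{Syl}_p(H)$, suppose also:*

(E) *$N_H(T)$ is strongly $p$-embedded in $H$ whenever $H$ is $p$-solvable, $T$ is generalized quaternion, or $H/O_{3'}(H)\cong\mathrm{Ree}(3)$.*

*Then $\mathcal F_0$ is saturated, and it is one of the following:*

1. *the system of a group $G$ with $F^*(G)$ simple of Lie type of rank 2 in characteristic $p$ (including $\mathrm G_2(2)'$, $\mathrm{Sp}_4(2)'$, ${}^2\mathrm F_4(2)'$);*
2. *for $p=2$, the system of $\mathrm M_{12}$, $\mathrm{Aut}(\mathrm M_{12})$, $\mathrm J_2$, $\mathrm{Aut}(\mathrm J_2)$, $\mathrm G_2(3)$ or $\mathrm{PSp}_6(3)$;*
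3. *for $p=3$, the system of $\mathrm{Co}_2$, $\mathrm{Co}_3$, $\mathrm{McL}$, $\mathrm{Aut}(\mathrm{McL})$, $\mathrm{Suz}$, $\mathrm{Aut}(\mathrm{Suz})$ or $\mathrm{Ly}$;*
4. *for $p=3$, the system of $\mathrm{PSU}_5(2)$, $\mathrm{Aut}(\mathrm{PSU}_5(2))$, $\Omega_8^+(2)$, $\mathrm O_8^+(2)$, $\Omega_{10}^-(2)$, $\mathrm{Sp}_{10}(2)$, $\mathrm{PSU}_6(2)$ or $\mathrm{PSU}_6(2).2$;*
5. *a uniquely determined simple system on a Sylow 3-subgroup of $\mathrm F_3$, exotic given CFSG;*
6. *for $p=5$, the system of $\mathrm{Ly}$, $\mathrm{HN}$, $\mathrm{Aut}(\mathrm{HN})$ or $\mathrm B$;*
7. *a uniquely determined simple system on a Sylow 7-subgroup of $\mathrm G_2(7)$, exotic given CFSG.*

As in [vB24], the substance is a theorem about amalgams.

**Hypothesis A.** $G_1,G_2$ are finite groups of characteristic $p$ with a common Sylow $p$-subgroup $S$ and a common subgroup $B=N_{G_1}(S)=N_{G_2}(S)$. No non-trivial subgroup of $S$ is normal in both.

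We write $Q_i=O_p(G_i)$, $L_i=O^{p'}(G_i)$, $E_i=O^p(L_i)$, $Y_i=[Q_i,E_i]$ and $\bar G_i=G_i/Q_i$. Admissible groups are defined in Section 2.

**Theorem B.** *Assume Hypothesis A with $G_1,G_2$ admissible. For some labelling $\{\alpha,\beta\}=\{1,2\}$, one of the following holds.*

- (i) *The amalgam is a weak BN-pair of rank 2.*
- (ii) *$p=2$, $B=S$, $Q_\beta\cong2^{1+4}_+$ and $\bar L_\beta\cong3^2{:}2$. Moreover $G_\alpha$ and a subgroup of index 3 in $G_\beta$ form the amalgam of $\mathrm G_2(2)$.*
- (iii) *$p=2$, $S=Y_\alpha Y_\beta$ has order $2^9$ and centre of order 2, and $B=(B\cap L_\alpha)(B\cap L_\beta)$ has order $9|S|$.*
- (iv) *$p=3$, $Q_\alpha$ is elementary abelian, and $(Q_\alpha,\bar L_\alpha)$ is $(3^4,\mathrm{Alt}(6))$, $(3^5,\mathrm M_{11})$, $(3^4,\mathrm{Alt}(5))$ or $(3^k,(2\wr\mathrm{Sym}(k))')$ with $k\in\{4,5\}$.*
- (v) *$p\ge5$, $S$ is a Sylow $p$-subgroup of $\mathrm G_2(p)$, $Q_\beta$ is extraspecial of index $p$, and $B$ acts non-trivially on $S/Q_\beta$.*

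Much of [vB24] controls the $p'$-cores of the $\bar L_i$ through induction on subamalgams. We replace that induction by two elementary lemmas. Lemma 2.2 selects a neighbouring vertex satisfying two conditions at once, whatever the core. Lemma 4.3 uses an index bound to reroute a critical path around a degenerate turn. We also prove the pushing up statement directly, and we do not need the classification of symplectic amalgams [PR].

As in [vB24], we quote the classification of weak BN-pairs, standard theorems on small modules, and classifications of fusion systems on particular $p$-groups. The last are partly computer-assisted and enter only in Section 3. No part of the amalgam analysis of [vB24] is assumed.

The method is that of Goldschmidt [Go] and Delgado–Stellmacher [DS]. From [vB24] we borrow:

- the grouping of neighbours into classes and the use of critical subgroups;
- the Frattini subgroup argument in Proposition 4.4;
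- the subgroup $F$ of Section 6 and the semi-extraspecial bound of Section 7;
- the subgroups $[W_2,Q_\alpha]$ and their centralizers in Section 8.

The count in Proposition 8.1 is Stellmacher's qrc argument [St92]. The nearly quadratic action in Section 6 follows [MSS]. Proposition 4.4 is in the spirit of [St86], and Lemma 4.2 is a Thompson–Wielandt argument.

Section 2 concerns modules, Section 3 deduces the Main Theorem, and Section 4 sets up the amalgam method. Sections 5–8 prove Theorem B. Notation follows [Gor] and [AKO]. We put $\iota(M,A)=|M:C_M(A)|$.

## 2. Group Theory Preliminaries

**Definition 2.1.** Let $G$ be finite, $Q=O_p(G)$, $L=O^{p'}(G)$ and $E=O^p(L)$. Call $G$ *admissible* if $H=L/Q$ is a $\mathcal K$-group with a strongly $p$-embedded subgroup, $H$ satisfies (E), and

$$[E,x]=E\quad\text{for every $p$-element } x\in G\setminus Q.\tag{$*$}$$

Suppose $H=O^{p'}(H)$ is a $\mathcal K$-group with a strongly $p$-embedded subgroup, and let $T\in\mathrm{Syl}_p(H)$. If $m_p(H)\ge2$, then by [GLS, 7.6.1] $H/O_{p'}(H)$ is of Lie type of rank 1 in characteristic $p$, or is one of the following groups of $p$-rank 2:

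- $\mathrm{Alt}(2p)$ ($p\ge5$);
- $\mathrm{PSL}_3(4)$ or $\mathrm M_{11}$ ($p=3$);
- $\mathrm{Sz}(32){:}5$, ${}^2\mathrm F_4(2)'$, $\mathrm{McL}$ or $\mathrm{Fi}_{22}$ ($p=5$);
- $\mathrm J_4$ ($p=11$).

If $T$ is cyclic and $H$ is not $p$-solvable, then $H/O_{p'}(H)$ is simple.

Condition $(*)$ is clear when this quotient is simple. When (E) applies and $m_p(H)=1$, it follows from the Frattini argument. For $\mathrm{Ree}(3)$, (E) forces $O_{3'}(H)=1$. So, given (E), condition $(*)$ can fail only for $\mathrm{Sz}(32){:}5$.

**Lemma 2.2.** *Let $G$ be admissible, $A\not\le Q$ a $p$-subgroup, and $M_1,M_2$ subgroups not containing $E$. Then some conjugate of $A$ lies in neither.*

*Proof.* Otherwise the conjugates not in $M_2$ generate a subgroup $D\le M_1$. By $(*)$ there are such conjugates. Every conjugate of $A$ normalizes $D$, so $E$ does, and $E=[E,D]\le M_1$. ∎

For the rest of this section $H=O^{p'}(H)$ is admissible with $O_p(H)=1$, $T\in\mathrm{Syl}_p(H)$ and $K=O_{p'}(H)$. Modules are finite $\mathbb F_pH$-modules.

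A module $U$ is *noncentral* if $O^p(H)$ acts non-trivially. Its kernel is then a $p'$-group. It is *small* if it has exactly one noncentral composition factor, and this is a natural $\mathrm{SL}_2(q)$-module. By Gaschütz's theorem, a module generated by $T$-fixed vectors equals $[U,O^p(H)]C_U(O^p(H))$.

**Theorem 2.3.** *Let $U$ be faithful and $1\ne A\le T$ elementary abelian.*

- (a) [He, 5.6] *$\iota(U,A)\ge|A|$. If equality holds (so $A$ is an* offender*), then $H\cong\mathrm{SL}_2(q)$, $A=T$ and $U/C_U(O^p(H))$ is natural. Dually, $|[U,A]|\ge|A|$, with equality only if $U$ is small.*
- (b) [Ch02, Ch04, PSu] *Let $p$ be odd, $U$ irreducible and $A$ quadratic. Then $U$ is natural for $\mathrm{SL}_2(q)$ or $\mathrm{SU}_3(q)$, or $|A|=3$ and one of the following holds:*
  - *$H$ is $2\cdot\mathrm{Alt}(5)$ or $2^{1+4}_-.\mathrm{Alt}(5)$, $|U|=3^4$, and $N_H(T)$ is irreducible on $C_U(T)$, of order 9;*
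  - *$H$ is $(4\circ2^{1+4}).\mathrm{Alt}(6)$ and $|[U,A]|=3^4$.*
- (c) [MS, GM, GLM] *Let $U=[U,H]$ be semisimple and $\iota(U,A)\le|A|^2$. Suppose $A$ is cubic but not quadratic, and $[u,A]C_U(A)=[U,A]C_U(A)$ for all $u\notin[U,A]C_U(A)$. Then $U$ is natural for $\Omega_3(q)$, $\Omega_4^-(q)$ or $\mathrm{SU}_3(q)$; or $p=3$ and $(U,H)$ is $(3^3,13{:}3)$, $(3^6,2\cdot\mathrm{PSL}_3(4))$ or a pair in Theorem B(iv).*

These are the cited lists restricted to admissible groups. In (b), if $H$ is 3-solvable, then $\langle A^H\rangle$ acts on each constituent as $\mathrm{SL}_2(3)$. Its centre distinguishes the kernels and is centralized by $T$, by (E). This gives $|T|=3$.

**Lemma 2.4.** *Let $p=2$, $U$ be faithful and $x\in T$ an involution.*

- (a) *Let $q=|\Omega Z(T)|>2$ and $K\not\le Z(H)$. Then $|[U,x]|\ge q^2$, and $\iota(U,A)>q^2$ for every four-group $A$. If $|[U,x]|=q^2$, then $q=4$ and $H$ is transitive on a set of at least five isotypic components of a normal 3-subgroup, each of order 4, of which $x$ moves four.*
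- (b) *Let $m_2(H)=1$ and $|[U,x]|\le4$. Then $O^2(H)$ is $3$, $5$, $3^2$ or $3^{1+2}$, and $|[U,O^2(H)]|\le2^4$, except that it is $2^6$ in the last case.*

*Proof.* Choose $J\le F(K)$ minimal among normal subgroups of $\langle x^H\rangle$ not centralized by $x$. Then $J$ is an $r$-group.

Suppose $J$ is non-abelian. On a suitable composition factor $U_0$ it induces a group of class 2 with cyclic centre and $|J/Z(J)|=r^{2e}$. The involution $x$ inverts some $j\in J\setminus Z(J)$. The eigenspaces of $j$ have equal dimension, and $x$ acts freely on $[U_0,j]$. As $\dim U_0\ge2r^e$,

$$\dim[U,x]\ge r^{e-1}(r-1).\tag{1}$$

(a) Let $q=2^m$. If $J$ is non-abelian, then $\Omega Z(T)$ embeds in $\mathrm{Sp}_{2e}(r)$. So $e\ge m$, and (1) exceeds $2m$.

If $J$ is abelian, the perfect group $H$ permutes its isotypic components non-trivially. All involutions move the same number $s$ of them. Each non-trivial character of $\Omega Z(T)$ occurs in the permutation character with multiplicity $s/q$, so $s\ge q$. Hence $\dim[U,x]\ge q\ge2m$. Equality forces $q=s=4$ and components of order 4, and then $\iota(U,A)\ge4^3$.

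(b) Assume $H=\langle x^H\rangle$ and $U=[U,K]$. If $U$ is reducible, both factors are natural $\mathrm{SL}_2(2)$-modules and $K\le3^2$. Let $U$ be irreducible.

- If $J$ is abelian with several components, then $x$ induces a transposition on them. So there are three, each of order 4, and $K\le3^{1+2}$.
- If $J$ is abelian with one component, then $x$ acts freely and $H\le\mathrm{GL}_4(2)$.
- Otherwise (1) gives $r=3$, $e=1$ and $|U|=2^6$, whence $K=[K,x]=J$. ∎

Let $d(U)$ be the minimum of $|[U,x]|$ over elements $x$ of order $p$.

**Lemma 2.5.** *Let $U$ be noncentral and $1\ne A\le T$ quadratic. Then $A\le\Omega Z(T)$ and $d(U)\ge|A|$. If $p=2$, then $d(U)\ge|\Omega Z(T)|$.*

*If $U$ is not small, then $d(U)\ge|A|^2$. If in addition $\iota(U,A)=|A|^2$ and $m_p(H)\ge2$, then $H$ acts as a quasisimple group of Lie type. Its noncentral factors are then two natural $\mathrm{SL}_2(|A|)$-modules, or one natural module for $\mathrm{SU}_3(|A|)$, $\mathrm{Sz}(|A|)$ or (if $p=2$) $\Omega_4^-(|A|)$.*

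*Proof.* For odd $p$, or $m_p(H)=1$, use Theorem 2.3(a),(b). Otherwise Lemma 2.4(a) reduces us to irreducible modules for quasisimple groups, and we use Steinberg's tensor product theorem.

Let $U$ be a product of $e$ twisted natural $\mathrm{SL}_2(q)$-modules, with field of definition $\mathbb F_{q_0}$. Then $|[U,x]|=q_0^{2^{e-1}}$ and $q\le q_0^e$. If $e\ge2$, quadratic action forces ratios of non-zero elements of $A\le\mathbb F_q$ to be fixed by all ratios of the twists. So $|A|\le q_0$, and $|[U,x]|=|A|^2$ only for $\Omega_4^-(q_0)$.

For $\mathrm{Sz}(q)$ and $\mathrm{SU}_3(q)$, the same count with basic modules of dimension $4$, respectively $3,3,8$, gives $|[U,x]|\ge q^2$. Equality holds only for the natural module. ∎

**Lemma 2.6.**

- (a) *If $H/R\cong\mathrm{SL}_2(q)$ with $R$ a $p'$-group centralized by $T$, then $R=1$. If two natural modules have different kernels, then $q\le3$ and each kernel is irreducible on the other module.*
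- (b) *Let $|T|=q$ and $U=\langle X^H\rangle$ be noncentral, where $X\le C_U(T)$ is $N_H(T)$-invariant of order $q$. If $T$ is quadratic and $\iota(U,T)\le q^2$, then $U$ is small, unless $q=2$ and $H$ acts as $\mathrm{Dih}(10)$ or $3^2{:}2$.*
- (c) *If $U$ is small and generated by such an $X$, then $U$ is natural, or $p=2$ and $U$ is a quotient of the 3-dimensional orthogonal module.*

*Proof.* (a) follows from the Schur multipliers and normal subgroups of $\mathrm{SL}_2(q)$.

(b) The centre of $H$ and the group $N_H(T)$ both normalize $X$. So Theorem 2.3(b) and Lemmas 2.4(b) and 2.5 leave only the stated exceptions and the case that $H$ acts as $\mathrm{SL}_2(q)$. In that case $U/C_U(O^p(H))$ is a direct sum of natural modules [Ch04, 2.2], and $X$ generates just one.

(c) For odd $p$ the central involution inverts $X$. For $q=2$, $X$ has three conjugates. For even $q>2$ we have $U=[U,H]$, and $H^1$ of the natural module is 1-dimensional. ∎

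**Lemma 2.7.** *Let $p$ be odd and $m=m_p(H)\ge2$. If $H$ has a faithful symplectic module of dimension at most $2m+2$ over a finite field of characteristic $p$, then $H$ is $\mathrm{Ree}(3)$ or is quasisimple of Lie type in characteristic $p$.*

*Proof.* Suppose $K\not\le Z(H)$. Passing to the normalizer of a Sylow subgroup of $K$, we may choose a minimal noncentral normal $r$-subgroup $J$. Extend scalars.

If $J$ is abelian, $T$ faithfully permutes the sums of pairs of dual weight spaces. So the dimension is at least $2pm$, which is too large.

Otherwise $|J/Z(J)|=r^{2e}$ on some constituent, with $r^e\le2m+2$ and $m\le e$. So $r=2$ and $m=e\in\{2,3\}$, the constituent is self-dual, and $H/K$ is a section of $\mathrm O^-_{2e}(2)$ of $p$-rank $e$. No group on our list is such a section.

Hence $K$ is central. The groups not of Lie type have $m=2$ and no symplectic representation of degree at most 6 [HM]. ∎

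## 3. Amalgams in Fusion Systems

A *weak BN-pair* is, for us, an amalgam as in Hypothesis A with each $\bar L_i$ one of $\mathrm{(P)SL}_2(q)$, $\mathrm{(P)SU}_3(q)$, $\mathrm{Sz}(q)$, $\mathrm{Ree}(q)$, $\mathrm{Dih}(10)$. The amalgams of Theorem B(iv) with $|S:Q_\alpha|=3$ are described further in Proposition 6.2.

*Proof of the Main Theorem.* Let $G_i$ be a model of $N_{\mathcal F}(Q_i)$ [AKO, I.4.9]. Both groups $N_{G_i}(S)$ are models of $N_{\mathcal F}(S)$, so we identify them by an isomorphism fixing $S$. Hypothesis A holds, and $\mathcal F_0=\langle\mathcal F_S(G_1),\mathcal F_S(G_2)\rangle$ depends only on the amalgam. By Section 2 and Proposition 4.5, both $G_i$ are admissible. We go through Theorem B.

(i) By [DS, Theorem A], [Fan] and [De], a weak BN-pair is the parabolic amalgam of a group in outcome 1, or has the parabolic subgroups of $\mathrm G_2(2)'$, ${}^2\mathrm F_4(2)'$, $\mathrm M_{12}$, $\mathrm J_2$, $\mathrm{Aut}(\mathrm M_{12})$, $\mathrm{Aut}(\mathrm J_2)$ or $\mathrm F_3$. In the first case the two parabolics generate the fusion system, by the Borel–Tits and Alperin theorems. The remaining cases are identified as follows.

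- The amalgams of $\mathrm G_2(2)'$, $\mathrm M_{12}$ and $\mathrm{Aut}(\mathrm M_{12})$ are unique [Go].
- For $\mathrm J_2$, [OV] shows that $\mathcal F$ is the system of $\mathrm J_2$ or $\mathrm J_3$, and $\mathcal F_0$ is that of $\mathrm J_2$.
- The parabolics of $\mathrm{Aut}(\mathrm J_2)$ are not admissible.
- On a Sylow 2-subgroup of ${}^2\mathrm F_4(2)'$, the enumeration by the package of [PS21] gives the system of that group. This finite computation is the only result we take from [vB24].
- The $\mathrm F_3$ amalgam is unique, and it generates the system in outcome 5 [vB25].

(ii) Here $\mathcal F_0=\langle\mathcal F_S(G_\alpha),O^2(\mathrm{Aut}(Q_\beta))\rangle$ is unique up to isomorphism. The 2-fusion system of $\mathrm G_2(3)$ has two essential subgroups and is of this form.

(iii) $\mathcal F$ is reduced and indecomposable. Such systems on groups of order $2^9$ are listed in [AOV]. The only one with $|\mathrm{Out}_{\mathcal F}(S)|=9$ is that of $\mathrm{PSp}_6(3)$. It has two essential subgroups, so $\mathcal F_0=\mathcal F$.

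(iv) For $\mathrm{Alt}(6)$ and $\mathrm M_{11}$, [Ol, Theorem A] shows that $\mathcal F$ is realized by an almost simple group with socle $\mathrm{PSU}_4(3)$, $\mathrm{PSU}_6(2)$, $\mathrm{McL}$, $\mathrm{Co}_2$, $\mathrm{Suz}$, $\mathrm{Ly}$ or $\mathrm{Co}_3$. These systems have two essential subgroups [PS21], and they appear in outcomes 1, 3 and 4.

In the other cases Proposition 6.2 leaves at most six systems. The first six groups of outcome 4 realize six such systems [PS21].

(v) All systems on $S$ with trivial $p$-core are listed in [PS18]. For $p\ge11$ there is only that of $\mathrm G_2(p)$. For $p=5$ there are also those of outcome 6, and $\mathcal F_0=\mathcal F$. For $p=7$, whenever both $Q_\alpha$ and $Q_\beta$ are essential, they generate the system of $\mathrm G_2(7)$ or that of outcome 7. ∎

## 4. The Amalgam Method

Assume Hypothesis A, and let $G_1*_BG_2$ act on its coset tree. We extend the notation $G_\delta,Q_\delta,L_\delta,E_\delta,Y_\delta$ to all vertices, and write $\Delta(\delta)$ for the set of neighbours of $\delta$. The stabilizer of an edge $\delta\lambda$ has a unique Sylow $p$-subgroup $S_{\delta\lambda}$, with image $T_\delta$ in $\bar G_\delta$. Vertices along a path are labelled by consecutive integers.

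Three facts are used without comment.

- $E_\delta$ is transitive on $\Delta(\delta)$.
- No non-trivial subgroup of $S$ is normalized by $B$, $E_1$ and $E_2$.
- If $G_\delta$ is admissible, then a $p$-element centralizing a noncentral $G_\delta$-section lies in $Q_\delta$.

Suppose a natural $\mathrm{SL}_2(q)$-module for $L_\delta$ has been specified, with kernel $R_\delta$. Neighbours $\lambda,\mu$ of $\delta$ are *opposite* if $S_{\delta\lambda}R_\delta\ne S_{\delta\mu}R_\delta$. Non-opposite neighbours form $q+1$ *classes*. A path is *straight at $\delta$* if $\delta-1$ and $\delta+1$ are opposite.

In the next three lemmas $G_\delta$ is admissible and $\lambda\in\Delta(\delta)$. Also $X_\lambda\le Q_\delta$ is generated by elements of order $p$ and is normal in $G_{\delta\lambda}$, with conjugates $X_\mu$ for $\mu\in\Delta(\delta)$. We put $W=\prod_\mu X_\mu$, and $N\le X_\lambda$ is normal in $G_\delta$.

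**Lemma 4.1.** *Suppose $W\ne X_\lambda$. Then $W/N[W,Q_\delta]$ is noncentral. If an elementary abelian $\bar A\le T_\delta$ satisfies $\iota(W/N,A)\le|\bar A|$, and $I/N=C_{W/N}(E_\delta)$, then $[W,Q_\delta]\le I$ and $W/I$ is natural.*

*Proof.* If the first claim fails, then $W=X_\lambda[W,Q_\delta]$, so $W=X_\lambda$. In the second situation there is only one noncentral factor. It lies above $[W,Q_\delta]$, and Theorem 2.3(a) applies. ∎

**Lemma 4.2.** *A $p'$-element of $B$ centralizing both $\bar L_1$ and $\bar L_2$ is trivial.*

*Proof.* Let $J\trianglelefteq B$ be generated by these elements. Then $J=O^p(JQ_i)\trianglelefteq G_i$ for both $i$. So $O_p(J)=1$, $J$ centralizes $Q_i$, and $J=1$. ∎

**Lemma 4.3** (Spanning). *Let $W^\circ=X_\lambda\prod X_\mu$, the product over $\mu$ opposite to $\lambda$, and let $y\in S_{\delta\lambda}\setminus Q_\delta$. Then $W=W^\circ$ if either*

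- (a) *$\iota(W/N,y)\le q^2$; or*
- (b) *$\iota(W^\circ[W,Q_\delta]/X_\lambda[W,Q_\delta],y)$ is at most $q$, or is at most $q^2$ and $q>2$.*

*Proof.* Suppose $W\ne W^\circ$. Then $W^\circ$ has proper image in the module $M=W/N[W,Q_\delta]$. For a class $c$, let $F_c\le M^*$ be the annihilator of all $X_\mu$ with $\mu\notin c$. The $q+1$ spaces $F_c$ are independent, and $G_\delta$ permutes them.

Let $F$ be the one belonging to the class of $\lambda$. It contains a non-zero vector annihilating $X_\lambda$. Since $\langle S_{\delta\lambda}^{R_\delta}\rangle$ is transitive on this class, $[\bar R_\delta,T_\delta]$ acts non-trivially on $F$. As $B$ is irreducible on $T_\delta$, the group $T_\delta$ is faithful on $F$. So $|F|\ge4$, with $|F|\ge8$ if $q=4$.

The element $y$ permutes the other $q$ spaces freely, and their sum embeds in the dual of $W^\circ/X_\lambda$. So the index in (b) is at least $|F|^{q(1-1/p)}$. This is at least 4 if $q=2$, and exceeds $q^2$ otherwise. The index in (a) is at least $p$ times this bound. ∎

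**Proposition 4.4.** *If $G_\alpha$ is admissible and $\beta\in\Delta(\alpha)$, then $Y_\alpha\not\le Q_\beta$. In particular $Q_\alpha\cap Q_\beta$ is not normal in $G_\alpha$.*

*Proof.* Normality of $Q_\alpha\cap Q_\beta$ forces $Y_\alpha\le Q_\beta$, since then $Q_\beta\not\le Q_\alpha$ centralizes $Q_\alpha/(Q_\alpha\cap Q_\beta)$. So suppose $Y_\alpha\le Q_\beta$. Then $D_\alpha=Q_\alpha\cap Q_\beta\trianglelefteq G_\alpha$.

Now $\Omega Z(Q_\beta)\le\Omega Z(D_\alpha)$, so the latter is noncentral. By the $A\times B$-lemma, so is $Z_\alpha=\Omega Z(Q_\alpha)\cap D_\alpha$. Choose vertices $0,b$ of type $\alpha$ at minimal distance with $Z_0\not\le Q_b$, and call such a pair *critical*. The groups $Z_0,Z_b$ act non-trivially on each other, so both are small offenders. In particular $S_{01}=Z_bQ_0$ and $Q_1=Z_bD_0$.

*Case $b=2$.* Put $D=D_0\cap D_2$. Then $D_0=Z_0D$ and $D_2=Z_2D$, so $\Phi(D_0)=\Phi(D_2)=:\Phi$. This group is centralized by $Z_2$, hence by $E_0$. The group $M=N_{G_1}(\Phi)$ contains $G_{01}$ and an element taking $D_0$ to $D_2$. Also $Q_1/\Phi$ has centre $D/\Phi$, of index $q^2$.

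If $p=2$, all involutions of $Q_1/\Phi$ lie in $D_0/\Phi$ or $D_2/\Phi$. So $N_M(D_0)$ has index 2 and contains a Sylow normalizer, which is impossible.

If $p$ is odd, take $t\in E_0\cap G_{01}$ of 2-power order inverting $[Z_0,E_0]$. Then $[S_{01},t]\le D_0$. So $S_{01}$ normalizes both eigenspaces of $t$ on $Q_1/D$, and centralizes them. By the Frattini argument $M$ normalizes $D_0$, a contradiction.

*Case $b\ge4$.* Minimality gives $\Omega Z(D_0)\le D_{b-2}\le Z_0Q_b$. So $E_0$ centralizes $\Omega Z(D_0)/Z_0$, and $N=Z_0\,\Omega Z(Q_1)\trianglelefteq G_0$. For $\mu\in\Delta(0)$ put $V_\mu=\Omega Z(Q_\mu)\prod_{\lambda\in\Delta(\mu)}Z_\lambda$, and let $W=\prod V_\mu$.

We have $W\le Q_{b-3}$ and $W\cap Q_{b-2}\le Z_0Q_b$. So Lemma 4.1 makes $W/I$ natural. Thus $I_0=V_\mu\cap I$ is normal in $G_0$, of index $q$ in every $V_\mu$.

By Lemma 2.2 there is $-1$ opposite to $1$ such that $Z_b$ does not normalize $V_{-1}$. So some pair $(-2,b-2)$ through $-1$ is critical. Repeating this and relabelling, we obtain a long path, straight at its even vertices, on which all pairs $(2i,2i+b)$ are critical.

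Write $X_{\lambda\mu}=[Z_\lambda,S_{\lambda\mu}]$. Then $X_{-2,-1}=[Z_{-2},Z_{b-2}]\le N$ is centralized by $\langle Z_b,Q_{-1}\rangle$, and hence by $E_0$. As $Z_{b-2}$ centralizes $I_0\le V_1$, we get $[V_{-1},Z_{b-2}]=X_{\lambda,-1}$ for every $\lambda\in\Delta(-1)$ with $Z_\lambda\not\le I_0$.

Conjugating by $E_0$, we see that $C_0:=X_{\lambda\mu}$ is the same for all $\mu\in\Delta(0)$ and $\lambda\in\Delta(\mu)$ with $Z_\lambda\not\le I_0$. Now $Z_{2-b}$ centralizes $I_0$ but not $Z_2$. So $X_{21}=C_0\le Z_{b-2}$. Since $Z_{b+2}$ does not centralize $X_{21}$, it follows that $b=4$.

Symmetrically $X_{01}=C_2$. An element of $G_1$ taking $0$ to $2$ therefore interchanges the distinct groups $X_{01}$ and $C_0$, both of which $G_{01}$ normalizes. This contradicts the Frattini argument. ∎

The next result uses Theorem B and is not used in its proof.

**Proposition 4.5.** *Assume Hypothesis A, where each $\bar L_i$ is a $\mathcal K$-group with a strongly $p$-embedded subgroup and satisfies* (E)*. Then both $G_i$ are admissible.*

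*Proof.* Suppose $G_\gamma$ is not, and let $\lambda$ be the other vertex. Then $p=5$ and $\bar L_\gamma/O_{5'}(\bar L_\gamma)\cong\mathrm{Sz}(32){:}5$. Let $S_0$ be the subgroup of index 5 in $S$ lying over $\mathrm{Sz}(32)$. Put $N=\langle S_0^{G_\gamma}\rangle$ and $P=N_{G_\gamma}(S_0)$.

Then $G_\gamma=NP$, and $NB$ is admissible, so $P\ne B$. The group $P$ is 5-solvable and admissible with $O_5(P)=S_0$. Also $B$ centralizes $S/S_0$.

No element $x$ of order 5 in $\bar G_\gamma$ is cubic on a module on which $O^5(N)$ acts non-trivially. Indeed, by Hall–Higman such an $x$ centralizes every $5'$-subgroup it normalizes, modulo the kernel. Thus $N$ acts as $\mathrm{Sz}(32)$, and $x$ is inner, because field automorphisms normalize a Sylow 2-subgroup. But non-trivial irreducible $\mathrm{Sz}(32)$-modules have dimension greater than 25. So they have a free summand over the cyclic TI Sylow 5-subgroup, and $x$ is not cubic.

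A critical subgroup of a $p$-group is characteristic, has class at most 2, and is faithful for $p'$-automorphisms [Gor, 5.3.11]. If $G_\lambda$ were also inadmissible, take critical subgroups of all $Q_\delta$, and a closest pair of vertices where one is not in the other $Q_\delta$. The two subgroups normalize each other, giving cubic action. So $G_\lambda$ is admissible.

For $M\in\{NB,P\}$ let $C_M$ be the largest subgroup of $S$ normal in $M$ and $G_\lambda$, and put $Y_M=[O_5(M),O^5(O^{5'}(M))]$. Suppose $C_M$ contains neither $Y_M$ nor $Y_\lambda$. Factoring out $C_M$ and then the $5'$-cores gives an amalgam to which Theorem B applies. No outcome involves $\mathrm{Sz}(32)$, and only (v) has a 5-solvable member, in which case $B$ acts non-trivially on $S/S_0$. So $C_M$ contains $Y_M$ or $Y_\lambda$.

By Proposition 4.4, $Y_\lambda\not\le Q_\gamma$, so $Y_{NB}\le Q_\lambda$. If $Y_P\le C_P$, put $C_\lambda=Q_\lambda$. Otherwise put $C_\lambda=C_P$; then $Y_\lambda\le C_P$, so $C_PY_{NB}$ is normal in $P$ and $G_\lambda$, and $Y_{NB}\le C_P$. Either way $C_\lambda\trianglelefteq G_\lambda$, and $D_\gamma=C_\lambda\cap Q_\gamma$ is normal in $G_\gamma$ and contains $Y_{NB}$.

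Let $K_\gamma$ be critical in $D_\gamma$, and choose $\gamma'$ closest to $\gamma$ with $K_\gamma\not\le D_{\gamma'}$. Then $K_\gamma$ lies in $C_{\lambda'}$ for the preceding vertex $\lambda'$, so $K_\gamma\not\le Q_{\gamma'}$. It acts cubically on $K_{\gamma'}$, a contradiction. ∎

From now on both $G_i$ are admissible.

## 5. $[\Omega Z(Q_\delta),E_\delta]\ne1$ for all $\delta$

**Proposition 5.1.** *In this case the amalgam is a weak BN-pair.*

*Proof.* Put $Z_\delta=\Omega Z(Q_\delta)$, and take $0,b$ at minimal distance with $Z_0\not\le Q_b$. Then $Z_0$ and $Z_b$ are small offenders on each other, and $S_{01}=Z_bQ_0$.

If $b=1$, then $\Phi(Q_0)=\Phi(Q_0\cap Q_1)=\Phi(Q_1)$ is trivial. So $Q_\delta=Z_\delta$ is faithful and we are done.

Let $b\ge2$. By Proposition 4.4, $E_0$ does not normalize $Z_0Z_1$, whose centralizer is $Q_0\cap Q_1$. Choose $-1$ opposite to $1$ such that $Z_b$ does not normalize $Z_0Z_{-1}$. As $Q_{b-1}\le Z_0Q_b$, we get $Z_{-1}\not\le Q_{b-1}$. So we obtain a long straight path with $[Z_i,Z_{i+b}]\ne1$ for all $i$.

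The group $[Z_0,Z_b]\le Z_1$ is centralized by $S_{01}$ and $Z_{b+1}$, hence by $L_1$. If $b\ge3$, it is likewise centralized by $L_2$, which is impossible. So $b=2$.

Now $Z_2$ centralizes $(Q_0\cap Q_1)/Z_0$. By symmetry $|T_0|=|T_1|$, and $Q_0/Z_0$ has a single noncentral factor, which is natural. If its kernel $R'$ is $R_0$, then $\bar L_0\cong\mathrm{SL}_2(q)$.

Otherwise $q\le3$ and $Q_0=[Z_0,E_0]\times C_{Q_0}(O^p(R'))$. So $[Q_0,Z_2,Z_2]$ lies in the second factor. On the other hand, the $q+1$ groups $Z_\lambda Z_1$ with $\lambda\in\Delta(1)$ are permuted 2-transitively, so no two commute. Hence $1\ne[Z_{-1},Z_2,Z_2]\le[Z_0,Z_2]\le[Z_0,E_0]$, a contradiction. The same argument applies at vertex 1. ∎

We may now assume that $E_\beta$ centralizes $\Omega Z(Q_\beta)$. Put

$$P_\beta=\Omega Z(S),\qquad Z_\alpha=\langle P_\beta^{G_\alpha}\rangle,\qquad V_\beta=\langle Z_\alpha^{G_\beta}\rangle .$$

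Then $L_\beta$ centralizes $P_\beta$, $C_{Q_\alpha}(E_\alpha)=1$ and $Z_\alpha=[Z_\alpha,E_\alpha]$. By the $A\times B$-lemma,

$$C_X(Y_\beta)=C_X(E_\beta)\quad\text{for every } X\trianglelefteq G_\beta \text{ with } X\le Q_\beta.\tag{2}$$

## 6. $Z_\alpha\not\le Q_\beta$

**Proposition 6.1.** *In this case Theorem B(i) or (iv) holds.*

*Proof.* Choose $Z\le Z_\alpha$ normal in $G_\alpha$ and minimal with $Z=[Z,E_\alpha]\not\le Q_\beta$. It is quadratic on $Q_\beta$, so its image in $\bar G_\beta$ is $\bar Z=\Omega Z(T_\beta)$, of order $r$ say.

**Step 1.** Let $F\le Q_\beta$ be a minimal noncentral normal subgroup of $G_\beta$. Then $1\ne[F,Q_\beta]$ is centralized by $E_\beta$.

Suppose $X\trianglelefteq G_\alpha$, $X\le Q_\alpha$ and $X\not\le Q_\beta$. Then $F=\langle(F\cap X)^{G_\beta}\rangle$, so $[F,Q_\beta]=[F\cap X,Q_\beta]\le X$. In particular $F$ centralizes $Z(Q_\alpha\cap Q_\beta)/Z$.

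**Step 2.** Choose $L^*=\langle Z,Z^x\rangle$ of minimal order with $x$ outside a strongly $p$-embedded subgroup over $T_\beta$. By minimality we may take $x\in L^*$, and $L^*=\langle z,Z^x\rangle$ for all $z\in Z\setminus Q_\beta$.

Put $A=(Z\cap Q_\beta)(Z^x\cap Q_\beta)\trianglelefteq L^*$ and $D=Z\cap Z^x\le Z(L^*)$. Then $[Q_\beta,L^*]\le A$, so $A\ne D$. For $z\in Z\setminus Q_\beta$, commutation with $z$ is an injection $(Z^x\cap Q_\beta)/D\to(Z\cap Q_\beta)/D$, hence a bijection.

It follows that $A$ acts on $Z$ as an elementary abelian cubic group $\bar A$, with $[z,A]D=Z\cap Q_\beta$ and $r\le|\bar A|=|Z\cap Q_\beta:D|$. If $A$ were quadratic, it would be an offender and $Z$ would be natural. Then $[Z,A]\le P_\beta\cap Z\le D$, which is false. So $A$ satisfies the conditions of Theorem 2.3(c).

Suppose $Z$ is reducible for $G_\alpha$. A proper submodule $Z_0=[Z_0,E_\alpha]\neq 1$ lies in $Q_\beta$. So $A$ is an offender on $Z_0$ and on $Z/Z_0$, and $r=|T_\alpha|$. Then $Z$ is an offender on $Q_\beta/\Phi(Q_\beta)$, so $\bar L_\beta\cong\mathrm{SL}_2(r)$. By Step 1, $Z$ is faithful. Its two factors have the same kernel, since otherwise $Z$ splits and $A$ is quadratic. So (i) holds, and we may assume $Z$ is irreducible.

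**Step 3.** Suppose $Q_\alpha/Z$ is noncentral. By Step 1 the image $T_0$ of $Q_\alpha$ in $T_\beta$ is larger than $\bar Z$. So $T_\beta$ is of type $\mathrm{SU}_3$ or $\mathrm{Sz}$, or is a cyclic or quaternion 2-group. Hence

$$\iota(Q_\alpha/Z\Phi(Q_\alpha),F)\le|T_0:\bar Z\Phi(T_0)|\le r^2 .$$

As $F$ is not small, Lemma 2.5 shows that its image in $T_\alpha$, which is elementary abelian, has order at least $r^2$. So equality holds, $F$ is an offender, and $T_0$ is of type $\mathrm{SU}_3$ or is quaternion.

Then $\Phi(Q_\alpha)\not\le Q_\beta$, so $Z\le\Phi(Q_\alpha)$ by Step 1, and $\bar L_\alpha\cong\mathrm{SL}_2(r^2)$. Finally $\iota(Q_\beta,Z)\le r^2$, and Lemmas 2.5 and 2.4(b) give $\bar L_\beta\cong\mathrm{SU}_3(r)$. So (i) holds.

**Step 4.** Now $E_\alpha$ centralizes $Q_\alpha/Z$. So $Z=Z_\alpha$ is faithful and $Z\not\le\Phi(Q_\alpha)$. Hence $\Phi(Q_\alpha)=1$ and $Q_\alpha\le ZQ_\beta$. Apply Theorem 2.3(c), noting that $\iota(Q_\beta,Z)\le|T_\alpha|$ and that $\bar Z$ is a $B$-quotient of $Z/[Z,S]$.

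For $\Omega_3(q)$, $\Omega_4^-(q)$ and $\mathrm{SU}_3(q)$, this module is $B$-irreducible and $|T_\alpha|\le r^2$. Lemma 2.5 and Theorem 2.3 give (i), unless $Z$ is the $\Omega_4^-(p)$-module with $p\le3$.

For $\Omega_4^-(2)$, $Z$ is projective. So $Q_\alpha=Z$, $|Q_\beta|=32$ and $|T_\beta|=2$. By Lemma 2.4(b), (i) holds unless $\bar L_\beta\cong3^2{:}2$. In that case an element of order 3 in $B\cap L_\alpha$ centralizes $T_\beta$ and normalizes both natural summands of $Q_\beta/\Phi(Q_\beta)$. So it centralizes $Q_\beta$, which is absurd.

In the remaining cases $p=3$, $T_\alpha$ is elementary abelian and $B$-irreducible, and $T_\beta=\bar Z$. So $\Phi(Q_\beta)$ is centralized by $Z$, hence by $E_\beta$. Let $U=Q_\beta/\Phi(Q_\beta)$. By Theorem 2.3(b) and coprime action, $C_U(Z)=[U,Z]\times C_U(E_\beta)$. Thus $Q_\alpha=Z\,C_{Q_\alpha\cap Q_\beta}(E_\beta)$. The second factor is centralized by $Y_\beta Q_\alpha=S$, so $Q_\alpha=Z$.

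For $2\cdot\mathrm{PSL}_3(4)$, elements of order 3 lie in a subgroup $7{:}3$ and so act freely. Then $3^4\le r|\bar A|$, and $\bar L_\beta\cong\mathrm{SL}_2(9)$. The torus of $L_\beta$ centralizes $C_Z(S)$ and acts by similitudes of the invariant form on $Z$. So it acts by $\pm1$ on $Z/[Z,S]$. But it induces a group of order 4 on $\bar Z$, a contradiction.

If $|T_\alpha|=3$, then $\bar L_\beta\cong\mathrm{SL}_2(3)$ and its central involution inverts $T_\alpha$. This excludes $13{:}3$, and (iv) holds. ∎

**Proposition 6.2.** *The amalgams in (iv) with $|T_\alpha|=3$ generate at most six fusion systems.*

*Proof.* Here $Q_\beta$ has one noncentral factor. An involution $t\in B\cap L_\beta$ acts on the factors of $Z>[Z,S]P_\beta>P_\beta>1$ as $1,-1,1$, and the middle factor has order 3. Thus $t$ is a reflection inverting $T_\alpha$. Also $Y_\beta=[S,t]\cong3^{1+2}_+$ and $Q_\beta=Y_\beta P_\beta$. So $G_\alpha$ splits over $Z$.

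The normalizer of $\bar L_\alpha$ in $\mathrm{GL}(Z)$ is $\mathrm{Sym}(5)\times2$, $W(F_4)$ or $W(B_5)$. Hence, up to conjugacy, $\bar G_\alpha$ is $W(A_4)$, $W(A_4)\times2$, $W(D_4)$, $W(B_4)$, $W(D_5)$ or $W(B_5)$.

The group $G_\alpha$ determines $t$ up to conjugacy in $B$, and hence determines $Y_\beta$ and $Q_\beta$. Finally, $\mathrm{Aut}_{L_\beta}(Q_\beta)$ consists of all automorphisms that normalize $Y_\beta$ and centralize $P_\beta$. ∎

## 7. $Z_\alpha\le Q_\beta$ and $V_\beta$ is non-abelian

**Proposition 7.1.** *In this case Theorem B(i), (ii), (iii) or (v) holds.*

*Proof.* Two conjugates of $Z=Z_\alpha$ in $V=V_\beta$ are offenders on each other. So $Z$ is a natural $\mathrm{SL}_2(q)$-module, $S=VQ_\alpha$ and $[V,Q_\beta]=P_\beta$.

**Step 1: general bounds.** Take $\beta^*$ opposite to $\beta$, and put $V^*=V_{\beta^*}$, $L^*=\langle V,V^*\rangle Q_\alpha$ and $E^*=O^p(L^*)$. Put also

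$$D=Q_\alpha\cap Q_\beta\cap Q_{\beta^*},\qquad J=V\cap V^*,\qquad A=V^*\cap Q_\alpha,\qquad N=(V\cap Q_\alpha)A .$$

The group $E^*$ centralizes $D/Z$ and $Q_\alpha/N$. Every non-trivial normal subgroup of $L^*$ in $Q_\alpha$ meets $P_\beta$, so contains $Z$. Hence $\Phi(D)=1$. As $V$ and $V^*$ are conjugate in $L^*$, we have $J=V\cap D=V^*\cap D$. So $A/J$ is the image $\bar A$ of $A$ in $T_\beta$.

Suppose $E^*$ centralizes $N/J$. Then $[Q_\alpha,E^*]\le Z$ and $\Phi(Q_\alpha)=1$. If $p$ is odd or $q=2$, coprime action gives $Q_\alpha=Z$. Otherwise $[Q_\alpha,v]\le C_Z(v)=P_\beta$ for $v\in V\setminus Q_\alpha$. Either way $Q_\alpha\le Q_\beta$, against Proposition 4.4. So $N/J$ is noncentral for $L^*$, and $|\bar A|\ge q$.

Since $[Q_\beta,A]\le V$, we get $Y_\beta\le V$. By (2), $E_\beta$ centralizes $Z(V)$. Thus $U=V/Z(V)$ is faithful for $\bar L_\beta$.

Inside $\mathrm{Hom}(V,P_\beta)$ each conjugate of $Z$ gives an $\mathbb F_q$-line. So $U$ is a symplectic $\mathbb F_q\bar L_\beta$-module. As $J$ is abelian of index $q|\bar A|$ in $V$,

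$$|U|\le q^2|\bar A|^2.\tag{3}$$

If $Q_\alpha$ were abelian, we would have $|U|=q^2$ and $Z(V)=P_\beta$, so $N=Z$, which is false. Hence $Z\le\Phi(Q_\alpha)$. So $V$ is quadratic on the faithful module $M=Q_\alpha/\Phi(Q_\alpha)$, and

$$\iota(M,V)\le|T_\beta:\Phi(T_\beta)|.\tag{4}$$

Suppose $q=p$, and that $p=2$ or $\bar L_\alpha\cong\mathrm{SL}_2(p)$. Let $t\in L^*$ generate $O_{2'}(\bar L^*)$, respectively $Z(\bar L_\alpha)$. Then $D=Z\times C_D(t)$. An element of $C_D(t)$ induces an equivariant homomorphism $N/J\to Z$, determined by its restriction $A/J\to P_{\beta^*}$. Those inducing zero form a normal subgroup of $L^*$ meeting $Z$ trivially. So $|D|\le p^2|\bar A|$, and

$$|Q_\beta|\le p^3|T_\beta||\bar A|.\tag{5}$$

**Step 2: $m_p(T_\beta)=1$.** Now $q=|\bar A|=p$ and $\dim U\le4$. So $T_\beta\le\mathrm{Sp}_4(p)$ is cyclic, and (4) gives $\bar L_\alpha\cong\mathrm{SL}_2(p)$. If $\dim U=2$, then (i) holds.

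Let $\dim U=4$. Then $J$ is maximal abelian in $V$ and in $V^*$. So $x\in A\setminus J$ acts non-trivially on the image of $J$ in $U$.

Let $p=2$. By Lemma 2.4(b), (i) holds unless $O^2(\bar L_\beta)\cong3^2$. If $|T_\beta|=4$, then $U$ is uniserial and the image of $J$ is $C_U(x)$, a contradiction. So $|T_\beta|=2$, and (5) gives $Q_\beta\cong2^{1+4}_+$. Then $B=S$.

Two Sylow subgroups belonging to non-commuting conjugates of $Z$ generate a subgroup of index 3 in $G_\beta$. With $G_\alpha$ it forms an amalgam of index $(3,3)$ with trivial core, $|S|=2^6$ and non-abelian $V_\beta$. By [Go] this is the amalgam of $\mathrm G_2(2)$, so (ii) holds.

Let $p$ be odd. Lemma 2.6(b) shows that $x$ is not quadratic on $U$. So it has a single Jordan block, and $p\ge5$. By (5), $Q_\beta=V\cong p^{1+4}_+$ and $S=V\rtimes\langle x\rangle$.

We may choose $x$ inverted by $t$. Write $\mathrm{Aut}(V)=U\rtimes\mathrm{GSp}(U)$ with $t$ in the complement, and let $x$ act as $u\bar x$. Then $t$ inverts the class of $u$ in $U/[U,x]$, and it also centralizes this quotient. So $x$ is conjugate to the regular unipotent element $\bar x$. Thus $S$ is unique up to isomorphism, and (v) holds.

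**Step 3: $m_p(T_\beta)\ge2$.** By (3) and Lemmas 2.7 and 2.4(a), $\bar L_\beta$ is $\mathrm{Ree}(3)$ or is quasisimple of Lie type over a field of order $r$. It remains to consider $\bar L_\alpha$. By Theorem 2.3(b) we may assume $p=2$ or $q=3$.

Take a noncentral irreducible $\mathbb F_q\bar L_\beta$-quotient $U_0$ of $U$. The image of $Z$ is $C_{U_0}(T_\beta)$, by Smith's theorem, so $U_0$ is absolutely irreducible. By Steinberg's theorem it has at least $e=[\mathbb F_q\mathbb F_r:\mathbb F_q]$ tensor factors, and $r\le q^e$.

For $\mathrm{SU}_3(r)$ with $p=2$ we have $|U_0|\ge r^6$. For $\mathrm{SU}_3(3^e)$ and $\mathrm{Ree}(3^e)$ with $q=3$ we have $\dim U_0\ge7^e$. Both contradict (3). For $\mathrm{Sz}(r)$, (3) gives $e=1$. For $\mathrm{SL}_2(r)$ it gives $2^e\le2+2e$. There are three cases.

- If $e=1$, then $V$ is an offender on $M$ by (4), and (i) holds.
- If $e=3$, then $U$ is the triality module, on which $T_\beta$ is not cubic. So a critical subgroup $C$ of $Q_\alpha$ lies in $Q_\beta$. Then $[C,E_\alpha]\le Z$, so $Z$ is faithful and (i) holds.
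- If $e=2$ and $q>p$, then (4) and Lemma 2.5 give (i). If $e=2$ and $q=3$, then $U_0$ is orthogonal and is the only noncentral factor of a symplectic module, which is impossible.

We are left with $q=2$ and $\bar L_\beta\cong\mathrm{SL}_2(4)$. If (i) fails, then $\iota(M,V)=4$ and $\bar L_\alpha$ is $3^2{:}2$ or $3^{1+2}{:}2$. An element $h$ of order 3 in $B\cap L_\beta$ acts non-trivially on $M/C_M(V)$. As in Section 6, this excludes $3^2{:}2$.

So $|Y_\alpha|\ge2^8$, and (5) gives $|S|=2^9$ and $Y_\alpha=Q_\alpha$. The group $B/S$ embeds in the centralizer of $T_\alpha$ in $\Gamma\mathrm U_3(2)$, so it has order at most 9. It contains $h$ and $Z(\bar L_\alpha)$, whose centralizers in $S$ have orders at least $2^5$ and exactly $2^3$. So (iii) holds. ∎

## 8. $V_\beta$ is abelian

Call vertices of type $\alpha$ *even* and those of type $\beta$ *odd*. Let $n\ge4$ be the least distance between even vertices $\lambda,\mu$ with $[Z_\lambda,Z_\mu]\ne1$. Then $Z_\lambda\le Q_\delta$ if $d(\lambda,\delta)\le n-2$, and $Z_\lambda\le G_\delta$ if $d(\lambda,\delta)\le n-1$. Put

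$$W_k(\delta)=\langle Z_\lambda : d(\lambda,\delta)\le k\rangle,\qquad M_k(\delta)=W_k(\delta)/W_{k-2}(\delta),$$

with $k$ of the parity of $\delta$. Put also $C_\beta=C_{Q_\beta}(V_\beta)$ and $I_\beta=C_{V_\beta}(E_\beta)$.

A *critical path* is a path $(1,\dots,n-1)$ with $R:=[V_1,V_{n-1}]\ne1$. We write $A=V_{n-1}$, and $0$ denotes a neighbour of $1$ with $[Z_0,A]\ne1$. A *shift* is a critical path $(-1,0,1,\dots,n-3)$. If a subgroup of $G_{n-3}$ centralizes $V_{n-3}$, then it lies in $Q_{n-2}$.

### 8.1. The module $Z_\alpha$

**Proposition 8.1.** *$Z_\alpha$ is a natural $\mathrm{SL}_2(q)$-module.*

*Proof.* Suppose not; then $Z_\alpha$ is not small. Write $V,Y,I$ for $V_1,Y_1,I_1$, and $A_0=A\cap Q_1$.

**Step 1.** Suppose $V$ has just one noncentral $L_1$-chief factor. Then $[V,Q_1]\le I$ by Lemma 4.1, and $Y$ is quadratic on $Z_2$. Take $z\in Z_2\setminus I$ fixed by $S_{12}$ modulo $I$. Then $[z,Y]=[V,E_1,Y]=[V,Y]$. So $|[Z_2,Y]|\le|Y:C_Y(Z_2)|$, and $Z_2$ is small. Hence there are at least two such factors.

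Orient the path so that $\iota(V,A)\le\iota(A,V)=aa_0$, where $a=|A:A_0|$ and $a_0=\iota(A_0,V)$. The two factors give $\iota(V,A)\ge a^2$. Apply Lemma 2.5 to successive groups $Z_\lambda$, $\lambda\in\Delta(1)$, each time passing to the centralizer in $A_0$. This gives $\iota(V,A_0)\ge a_0^2$. So $a=a_0=:q$, and equality holds throughout, for both orientations of every critical path. In particular:

- $V$ has exactly two noncentral factors, both natural, and $S_{12}=AQ_1$;
- $C_V(A_0)=C_V(A)$ has index $q^2$;
- $\iota(Z_\lambda,A_0)=\iota(A_0,Z_\lambda)^2$ for all $\lambda\in\Delta(1)$.

The same count shows that $\iota(D,V)\le\iota(V,D)$ for every quadratic $D\le S_{12}$.

**Step 2: $[V,Y]\le I$.** Choose an $L_1$-invariant $F$ with $F/I$ natural and $[V,Q_1,E_1]\le F$. Let $I^*/F=C_{V/F}(E_1)$, so that $V/I^*$ is natural.

For $z\in Z_2\cap I^*$, the subgroup $[z,Y]I/I$ of $F/I$ is $E_1$-invariant and centralized by $A$, so it is trivial. On $C_{I^*/I}(Y)$ the group $Q_1$ commutes with $E_1$ and centralizes $F/I$, so acts trivially. By Theorem 2.3(a) this module is $F/I$. Thus $Z_2\cap I^*\le F$.

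By Lemma 2.2 choose $\lambda$ such that $A$ moves the non-trivial images of $Z_\lambda$ in $V/I^*$ and $F/I$. Then $C_{Z_\lambda}(A_0)=Z_\lambda\cap I=C_{Z_\lambda}(Y)$, by (2). By Lemma 2.5, every element of order $p$ in the image of $Y$ in $T_\lambda$ has exactly this centralizer.

If $p=2$, the image therefore has exponent 2 and is quadratic. If $p$ is odd, Lemma 2.5 shows that it equals the image of $A_0$. Either way $P_1':=[V,Y]=[Z_\lambda,Y]\le I$. So $I^*=F$ and $|V/I|=q^4$.

**Step 3.** The group $C_V(A)=RI$ is $G_{12}$-invariant. Indeed it is $Z_2I$, or else $[V,Q_1]\le I$ and it is the preimage of $C_{V/I}(S_{12})$.

The stabilizer in $S_{12}$ of the chain $V>C_V(A)>1$ is quadratic, so by Step 1 it is $AC_1$. Thus $AC_1\trianglelefteq G_{12}$. It follows that $A_0C_1=[Y,A]C_1$ and $P_1'=[V,A_0]\le R$.

If $x\in Q_1\cap Q_2$ centralizes $R$, then it centralizes $V/I$, on which it commutes with $E_1$. As $V=[V,E_1]Z_2$, this gives $[V,x]\le P_1'$. Also $P_1'\ne P_{n-1}'$, since otherwise $\iota(V/P_1',A)\le q$.

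Suppose that elements of $Y_\mu\setminus Q_\alpha$ and the group $Y_\nu$, where $\mu,\nu\in\Delta(\alpha)$, generate a $p$-group on $Z_\alpha$. Then $Y_\mu$ and $Y_\nu$ have the same image, so $P'_\mu=P'_\nu$. This is because each image is a group $\Omega Z(T)$, and by Lemma 2.5 the induced group has $p$-rank 1 or TI Sylow subgroups.

**Step 4.** If $n=4$, then $Y_1$ normalizes $V_1\cap Q_3$ and $AC_1$, hence $[V_1\cap Q_3,A]=P_3'$. So $\langle Y_1,Y_3\rangle$ is a $p$-group on $Z_2$, and $P_1'=P_3'$, a contradiction.

If $n\ge6$, choose $0$ such that $A$ normalizes neither $Z_0$ nor $W_2(0)$. If $W_2(0)\le Q_{n-2}$, then $W_2(0)=V_1(W_2(0)\cap Q_{n-1})$, and Step 3 gives $[W_2(0),A]\le R\le V_1$. So there is a shift.

Then $A_0$ centralizes $P'_{-1}\le V_{n-3}$. So $\langle A_0,Y_{-1}\rangle$ is a $p$-group on $Z_0$, and $P_{-1}'=P_1'$. Repeated shifting yields a critical path whose ends have the same $P'$, a contradiction. ∎

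### 8.2. The module $V_\beta$

Now $S=Y_\beta Q_\alpha$ and $[V_\beta,Q_\beta]=P_\beta$. Neighbours $\mu,\nu$ of an even vertex are opposite exactly when $P_\mu\ne P_\nu$, and then $P_\mu\cap P_\nu=1$. Put $U_\beta=V_\beta/P_\beta$.

A critical path is *open at 1* if $A\not\le Q_1$, and *closed at 1* otherwise; in the latter case $R=P_1$. A shift is *straight* if it is straight at $0$.

We apply Lemma 4.3 with $X_\lambda=W_{k-1}(\lambda)$, writing $W_k^\circ(\delta,\lambda)$ for $W^\circ$. *Level $k$ is spanned* if $W_k^\circ=W_k$. For odd $k$ this is used only when $V_\beta$ is small. Two consequences will recur.

**(S1)** If level $k$ is spanned, then a critical path can be changed beyond $n-k$ so as to be straight at $n-k$. Openness at $1$ can be preserved.

**(S2)** For even $k\le n-2$ and $A\not\le Q_1$, there is $0$ such that $A$ does not centralize $W_k^\circ(0,1)/W_{k-1}(1)$.

For (S2), note that if $E_1$ centralized this quotient, then so would $Y_1$. Then $W_k^\circ=W_k$ by Lemma 4.3(b), and this group would be normalized by $E_1$. Now apply Lemma 2.2.

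**Lemma 8.2.** *Let $V_\beta$ be small. Then $|T_\beta|=q$, and the two $\mathbb F_q$-structures on $Z_\alpha/P_\beta$ agree. Either $|V_\beta|=q^3$, or $p=2$ and the following hold for $D_{\beta\alpha}=Z_\alpha I_\beta$.*

- (a) *$[V_\beta,x]Z_\alpha=D_{\beta\alpha}$ for $x\in S\setminus Q_\beta$. We have $[v,Q_\alpha]\not\le Z_\alpha$ for $v\in V_\beta\setminus D_{\beta\alpha}$, and $1\ne[v,Q_\alpha]\le P_\beta$ for $v\in D_{\beta\alpha}\setminus Z_\alpha$. Hence $V_\mu\cap V_\nu=Z_\alpha$ for opposite $\mu,\nu\in\Delta(\alpha)$.*
- (b) *$M_2$ has at least two noncentral factors.*
- (c) *If $n\ge6$, so has $M_3(\beta)$. One of them lies in $D^*=\langle D_{\mu\alpha}^{G_\beta}:\mu\in\Delta(\alpha)\rangle$.*

*Proof.* The torus of $L_\beta$ centralizes $P_\beta$, so is $\mathbb F_q$-linear on $Z_\alpha$. The dichotomy and (a) come from Lemma 2.6(c), together with $C_{I_\beta}(Q_\alpha)\le\Omega Z(Y_\beta Q_\alpha)=P_\beta$.

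(b) By (a), $E_\alpha$ does not normalize $D_{\beta\alpha}\le[W_2,Q_\alpha]Z_\alpha$. Now use Lemma 4.1.

(c) By Lemma 2.2 and Proposition 4.4 there is $\mu$ opposite to $\beta$ with $Q_\alpha\cap Q_\beta\not\le Q_\mu$. So $J=D_{\mu\alpha}V_\beta\le[W_3,Q_\beta]V_\beta$. By Lemma 4.1 it suffices to show that $E_\beta$ does not normalize $J$.

Suppose it does, and take $\alpha'$ opposite to $\alpha$. Then $Y_\beta=(Y_\beta\cap Q_\alpha)(Y_\beta\cap Q_{\alpha'})$. So $[J,Y_\beta]$ is an $E_\beta$-invariant subgroup of $Z_\alpha Z_{\alpha'}$, and by (a) it lies in $P_\beta$. Then $Y_\beta$ normalizes $D_{\mu\alpha}$, hence $P_\mu$, a contradiction. ∎

**Lemma 8.3.** *Suppose every critical path is closed at both ends. Then $V_\beta$ is small of order $q^3$, $n\ge6$, and levels 2 and 3 are spanned.*

*Proof.* Here $R=P_1=P_{n-1}$ and $S_{01}=AQ_0$. For $\mu\in\Delta(0)$ opposite to $1$, the group $V_\mu$ centralizes $V_{n-3}$. Otherwise $P_\mu=P_{n-3}$ is centralized by $A$. So $N=W_2^\circ(0,1)\le Q_{n-2}$.

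Let $s=|N:N\cap Q_{n-1}|$. We claim $s\le q$, which is clear if $V_\beta$ is small. Otherwise take $w\in V_\mu\setminus Q_{n-1}$, and let $s'$ be the order of the image of $A\cap Q_0$ in $T_\mu$. The element $w$ centralizes $A\cap Q_0\cap Q_\mu$, since $P_\mu\cap A=1$. Both $N$ and $A\cap Q_0$ act quadratically, so Lemma 2.5 gives $\max(s,s')^2\le d(U_\beta)\le qs'$. This proves the claim.

As $A$ centralizes $(N\cap Q_{n-1})/Z_0$, level 2 is spanned, $s=q$, and $A$ is an offender on $M_2(0)$. By Lemma 4.1 a subgroup of index $q$ in $V_1$ is normal in $G_0$. So $N$ centralizes a subgroup $V_{n-3}\cap V_{n-1}$ of index $q$ in $V_{n-1}$, and $V_\beta$ is small. Lemma 8.2(b) gives $|V_\beta|=q^3$. Since $W_2(0)$ centralizes $V_{n-3}$, we have $n\ge6$.

By (S1) take the path straight at $2$, and let $y\in N\setminus Q_{n-1}$. The group $W=W_3(n-1)\le Q_3$ centralizes $P_1P_3=Z_2$, so lies in $Q_2$. Also $W\cap Q_1=A(W\cap Q_0)$ and $[W\cap Q_0,y]\le Z_0\cap W\le P_1\le A$. So level 3 is spanned, by Lemma 4.3(a). ∎

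From now on some critical path is open at an end.

**Proposition 8.4.** *If $V_\beta$ is not small, then $n=4$ and the amalgam is a weak BN-pair.*

*Proof.* **Step 1.** Let $d=d(U_\beta)$, and let $a,a'$ be the orders of the images of $A$ in $T_1$ and of $V_1$ in $T_{n-1}$. Suppose $a'>1$. By Lemma 2.5, $d\ge\max(a,a')^2$.

If $A\cap Q_1$ centralized $V_1$, then $d\le a$. So some $y\in A\cap Q_1$ has $[Z_\lambda,y]=P_1$. As $[Z_\lambda\cap Q_{n-1},y]\le P_1\cap P_{n-1}$, the index $j=|P_1:P_1\cap P_{n-1}|$ is at most $a'$.

If $a=1$, then $d\le j$, which is false. So $a>1$ and $d\le a'j$. By symmetry, $a=a'=j$ and $d=a^2$. In particular $P_1P_{n-1}\le R$ for every critical path.

**Step 2.** Let $n\ge6$. There is no straight shift, since $A$ would then centralize $P_{-1}P_1=Z_0$. So $N=W_2^\circ(0,1)\le Q_{n-2}$ for every $0$. By (S2), for a contradiction it suffices to show that $N\le V_1Q_{n-1}$.

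If $p=2$ and $w\in N$, then $\langle V_1,w\rangle$ is quadratic on $U_{n-1}$, so its image has order at most $a$. If $p$ is odd, then by Theorem 2.3(b) either $V_1$ covers $T_{n-1}$ or the noncentral factor is natural for $\mathrm{SU}_3(a)$. In the latter case $q=a^2$. If $n\ge8$, then $N\le W_3(1)$ is quadratic and we are done.

If $n=6$, then $P_1\cap P_5$ is non-trivial and proper in $P_1$, so it is not in $P_3$. Thus $Z_2\cap Z_4>P_3$. So $S_{23}$ and $S_{34}$ have the same image in $\mathrm{SU}_3(a)$, and an element centralizing $V_3$ takes $2$ to $4$. Then $P_5$ is a $G_2$-conjugate of $P_1$, which is absurd.

**Step 3.** So $n=4$, $P_1\cap P_3=1$ and $a=q$. Some $Z_\lambda$ with $\lambda\in\Delta(3)$ covers the image of $A$, so $\iota(U_1,A)=q^2$. The fixed subgroup $Z_2/P_1$ has order $q$, which excludes the unitary modules.

By Lemmas 2.4(b), 2.5 and 2.6(b), $V_1/I_1$ is natural for $\mathrm{Sz}(q)$ or $\Omega_4^-(q)$, or $q=2$ and the induced group is $\mathrm{Dih}(10)$, $3^2{:}2$ or $3^2{:}4$. In each case $C_{T_3}([U_3,V_1])$ is the image of $V_1$. So $C_1\le V_1Q_3$ and $[C_1,E_1]\le V_1$, whence $U_1$ is faithful.

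The group $A$ centralizes $(Q_1\cap Q_2\cap V_1Q_3)/V_1$, of index at most $|T_\beta|$ in $Q_1/V_1$. Also $Q_1/C_1$ involves the duals of the noncentral factors of $U_1$. So $|T_\beta|\ge q^2$, excluding $\mathrm{Dih}(10)$ and $3^2{:}2$.

**Step 4.** For $\mu\in\Delta(2)$ put $D_\mu=[V_\mu,Q_2]Z_2I_\mu$. It has index $q$ in $V_\mu$ and lies in every $Q_\nu$, $\nu\in\Delta(2)$. So $D_1=V_1\cap Q_3$, and $[D_\mu,D_\nu]=1$ for opposite $\mu,\nu$.

Let $D=\prod D_\mu$. A subgroup $X\le Q_2$ centralizing $D_1$ lies in $Q_1$ and has $|X:X\cap C_1|\le q$. Taking $X=D^\circ$, we get $[X\cap C_1,Y_1]\le V_1\cap D=D_1$. So $D=D^\circ$ by Lemma 4.3(b), and $D$ is abelian.

Now take $X=C_{Q_2}(D)$. The group $[X\cap C_1,Y_1]P_1$ is $E_1$-invariant and lies in $D_1$, hence in $I_1$. By the three subgroup lemma it is $P_1$. So $Y_1$ is an offender on $X/Z_2$ and on $D/Z_2$.

By Lemma 4.1 a subgroup $J$ of index $q$ in $D_1$ is normal in $G_2$. It lies in $V_3$, so $J=C_{V_1}(A)$. This excludes $\Omega_4^-(q)$, where $C_{V_1}(A)$ is not $G_{12}$-invariant.

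Involutions of $Q_2$ centralize each $J/P_\mu$, so they centralize $J$. Let $J_\lambda$ denote the conjugates of $J$, for $\lambda\in\Delta(1)$. As $D_3$ centralizes $D_1$, the inclusion $Z_\lambda\le D_1$ forces $J_\lambda\le C_{V_1}(D_3)=D_1$.

For $3^2{:}4$, write $V_1/I_1=N\oplus N'$ with $Z_2=\langle n+n'\rangle$. Any $Z_\lambda=\langle m+m'\rangle$ with $m\ne n$ and $m'\ne n'$ lies in $D_1$, whereas $J_\lambda=\langle m,m'\rangle$ does not. So $\bar L_\beta\cong\mathrm{Sz}(q)$.

The group $X$ contains its centralizer in $Q_2$, so is faithful, and it has two natural factors. If their kernels agree, we are done. Otherwise $q=2$, and a normal subgroup $K=O^2(K)$ centralizes $X/Z_2$ and is fixed-point-free on $Z_2$. Then $K$ centralizes $Q_2/C_{Q_2}(D_1/Z_2)$ and is fixed-point-free on $Q_2/C_{Q_2}(J)$. As $C_{Q_2}(J)\le AQ_1$ centralizes $D_1/Z_2$, so does $Q_2$. This is false in the Suzuki module. ∎

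From now on $V_\beta$ is small. Given a critical path, put $\delta=1$ if it is open at $1$, and $\delta=0$ otherwise. Set

$$W_*=W_\delta(\delta)\ge R,\qquad W^*=W_{\delta+2}(\delta)\le G_{n-3},\qquad R^+=[A,Q_{n-2}].$$

Then $A\le G_\delta$ and $A\not\le Q_\delta$.

If $|V_\beta|=q^3$, then $R\le R^+= Z_{n-2}$ and $|R^+:R|\le q$.

Let $|V_\beta|>q^3$ and let the path be open at some end. We claim that again $|R^+:R|\le q$. If $q=2$, then $|R^+|=4$. If $q>2$, then the path is open at both ends, because $R=P_1$ would force $|[U_\beta,T_\beta]|\le q$. Then $R^+\le RZ_{n-2}$ by Lemma 8.2(a). Also $|R\cap Z_{n-2}|\ge q$, since either $P_{n-1}\le R$ or $V_1$ covers $T_{n-1}$. The claim follows.

**Lemma 8.5.** *Let $n\ge6$. Suppose a critical path has no straight shift, and that $|V_\beta|=q^3$ or the path is open at 1. Then level 2 is spanned.*

*Proof.* For every $0$ we have $N=W_2^\circ(0,1)\le Q_{n-2}$, so $|[N,A]W_*/W_*|\le q$. If $\delta=0$, apply Lemma 4.3(b).

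Let $\delta=1$ and $X=N/V_1$. Choose $a\in A\setminus Q_1$ and $u\in Y_1$ with $y=[u,a]\notin Q_0$. Then $y$ centralizes $C_X(a)\cap C_X(a^u)$, of index at most $q^2$. This suffices if $q>2$.

Let $q=2$. If $a$ does not normalize $N$ for some $0$, then $[X,a]\cap X=1$. So $y$ centralizes $C_X(a^u)$, of index at most 2.

Otherwise $E_1$ normalizes $N$, by Lemma 2.2, and $X$ has at most one noncentral factor, a natural one. Put $X_0=[X,E_1]$. Then $[X_0,Y_1]$ is central for $E_1$, so it equals $[X_0,Y_1\cap Q_0]$. Hence $|X_0:[X_0,Q_0]|\le2$, and again Lemma 4.3(b) applies. ∎

**Proposition 8.6.** *If $n\ge6$, then $|V_\beta|=q^3$.*

*Proof.* Suppose not. Consider a critical path straight at $n-2$. By Lemma 8.2(a), a $p$-element of $G_{n-2}$ centralizing $R$ normalizes $P_{n-1}$. So $W^*\cap Q_{n-3}\le Q_{n-2}$, and $\iota(W^*/W_*,x)\le q^2$ for $x\in A$ if the path is open at some end.

There is a path straight at both $n-2$ and $n-3$. If a straight shift exists, reverse it. Otherwise level 2 is spanned, by Lemma 8.5. Then a path open at $1$ and straight at $n-2$ shows that level 3 is spanned, and (S1) applies.

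For such a path we show that $\iota(W^*/W_*,x)\le q$ for $x\in A$. This contradicts Lemma 8.2(b),(c) and Lemma 2.5.

If the path is closed at $n-1$, then $W^*$ centralizes $RP_{n-3}=Z_{n-2}$ and $Z_{n-4}$. So $W^*\le Q_{n-2}$, and $A$ centralizes $(W^*\cap Q_{n-1})/W_*$. Let the path be open at $n-1$. If $W^*\le Q_{n-3}$, the bound follows from $|R^+:R|\le q$.

Suppose $W^*\not\le Q_{n-3}$ is abelian. Then $W^*\cap Z_{n-2}\le P_{n-3}$, so $W^*\cap R^+=R$, and $A$ centralizes $(W^*\cap Q_{n-3})/W_*$.

There remains $n=6$ and $\delta=1$, where we show $W^*\le Q_3$. Let $(\mu,\lambda,1)$ and $(\nu,\lambda',1)$ be paths. By Lemma 8.2(a),

$$P_\mu\cap D_{\nu\lambda'}\le Z_\lambda\cap D_{1\lambda'}\le Z_{\lambda'}.\tag{6}$$

As $[I_\mu,V_\nu]$ lies in the left-hand side, $I_\mu\le Q_\nu$. Thus $D^*\le Q_\nu$ for all $\nu$ at distance 2 from $1$. In particular $D^*\le Q_3\cap Q_4$. Since $D^*/V_1$ is noncentral, $P_5\le R^+\le D^*$, and so $V_3\le D^*$. Then (6) gives $[V_3,V_\nu]\le P_\nu\cap D_{32}\le Z_2$. So $V_\nu\le Q_3$ for all $\nu$, as required. ∎

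### 8.3. $n\ge8$

Now $V_\beta=Z_\lambda Z_\mu$ for opposite $\lambda,\mu$, and $|Q_\alpha:C_\beta|=q^2$. Also $[W_2,Q_\alpha]=Z_\alpha$ and $R\le Z_2\cap Z_{n-2}$. The vertex $0$ may be any neighbour of $1$ opposite to $2$.

**Lemma 8.7.** *If $n\ge6$ and $W^*$ is abelian, then level $\delta+2$ is spanned.*

*Proof.* Either $W^*\cap Q_{n-3}\le Q_{n-2}$, or $W^*\cap Z_{n-2}\le P_{n-3}$ and so $W^*\cap Z_{n-2}=R$. Both give $\iota(W^*/W_*,x)\le q^2$ for $x\in A$. ∎

**Proposition 8.8.** *$n\le6$.*

*Proof.* Suppose $n\ge8$.

**Step 1.** *A straight critical path does not have three successive straight shifts.*

Given a straight shift, $V_{-1}$ centralizes $R$ but not $Z_{n-2}$, so $R=P_{n-3}$. Symmetrically $[V_{-1},V_{n-3}]=P_1$. Three shifts therefore give $P_1=P_{n-5}$ and $P_{-1}=P_{n-7}$. Then $Z_0=Z_{n-6}$ is centralized by $A$, which is false.

Repeated straight shifts eventually give a straight path. So some critical path has no straight shift. By Lemmas 8.5 and 8.7, levels 2 and 3 are spanned.

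**Step 2.** Take a path straight at $n-3$ with no straight shift. By spanning, $W_3(1)$ centralizes $V_{n-3}$, so $[W^*,A]\le Z_{n-2}$. As $W^*/W_*$ is noncentral, $R\ne Z_{n-2}$. So $A$ covers $T_\delta$, it is an offender on $W^*/W_*$, and

$$Z_{n-2}=[W^*,A]R\le W^*.\tag{7}$$

By (S2) if $\delta=1$, and by Lemma 2.2 if $\delta=0$, we can choose $-1$ and $0$ with straight turns at $0$ and $1$ such that $[W_3(-1),A]\not\le W^*$. Then $W_3(-1)$ does not centralize $V_{n-3}$, as otherwise it would lie in $Q_{n-2}$.

Assume $n\ge10$ or $\delta=0$. Then $W_3(-1)$ centralizes $W^*\ge Z_{n-2}$, so it does not centralize $Z_{n-4}\le V_{n-5}$. This yields a critical path $(-3,\dots,n-5)$, and by (S1) all its new turns may be taken straight. Call it a *long shift*.

This cannot occur if the original path was straight. For then $Z_{n-4}=P_{n-3}P_{n-5}\le Z_{n-2}Z_{n-6}$ would be centralized by $W_3(-1)$.

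Start with a path straight at $2$ and $3$. Repeatedly straighten it at $n-3$ and $n-2$, and apply a straight shift or a long shift. The path eventually becomes straight, and after that only straight shifts occur, against Step 1. So the process must halt. Thus $n=8$, and we have a path that is open at $1$, straight at $2,3,5,6$, and without a straight shift.

**Step 3.** If a critical path is straight at $3,4,5$, then $R\cap Z_4\le P_3\cap P_5=1$, so $V_3=Z_4R=V_5$. A straight shift $(3,\dots,9)$ of our path to the right would thus give $V_5=V_7$, which is false. So Step 2 applies at both ends.

We claim that $M_2$ has an offender. This is clear if the path is closed at $7$. Otherwise use Lemma 2.2 to choose $0$ and $8$ such that $A$ and $V_1$ move the images of $W_2(0)$ and $W_2(8)$ in the natural factors of $M_3(1)$ and $M_3(7)$.

Then $A^*=W_2(0)\cap Q_7$ covers $T_8$. Also $P_1\cap W_2(8)=1$, by (7) at the right-hand end. Now $W_2(8)=V_7(W_2(8)\cap Q_1)$ and $[W_2(8)\cap Q_1\cap Q_0,A^*]\le P_1\cap W_2(8)=1$. So $A^*$ is an offender.

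By Lemma 4.1, $[W_3(1),Q_1]V_1/V_1$ is central for $E_1$. So $I_0:=[W_3(1),Q_1]V_1=[W_2(2),Q_1]V_1$.

**Step 4: $V_3=V_5$.** Let $R'$ be the kernel of the natural factor of $M_2(4)$. We may assume the path is not straight at $4$. If $R'=R_4$, the claim is then clear. Otherwise $O^p(R')$ normalizes $V_3$, $V_5$ and $C_3$, and is irreducible on $Z_4$.

By (7), $[V_5,C_3]=[Z_6,C_3]\le Z_4\cap I_0$. The groups $I_0$ and $V_1$ have the same image in the natural factor of $M_2(2)$, and $V_3\ne V_1$ has a different one. So $Z_4\not\le I_0$, and $[V_5,C_3]=1$.

If $V_5\ne V_3$, then conjugating by $S_{34}$ shows that $C_3=C_{Q_4}(W_2(4))$ is normal in $G_4$, a contradiction.

**Step 5.** Now $Z_6\le V_3$, so by (7) $[W_3(1),S_{12}]\le W_2(2)$. This is a property of every edge.

Take any critical path straight at $3$, and $g\in S_{34}\setminus Q_3$. Then $W_2(2)W_2(4)=W_2(2^g)W_2(4)$. So $R\le[W_2(2),A]=[W_2(2^g),A]\le Z_2\cap Z_{2^g}=P_3$. By Step 3, no critical path is straight at $3$, $4$ and $5$.

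But in Step 2 the group $W_3(-1)$ does not centralize $V_5=V_3$. So our path has a long shift, which is such a path. ∎

### 8.4. $n=6$

**Proposition 8.9.** *If $n=6$, the amalgam is a weak BN-pair.*

*Proof.* Write $W=W_3(1)$, and take a path open at $1$.

**Step 1.** Level 3 is spanned. If the path is not straight at $3$, then $[W\cap Q_3,A]\le Z_4=Z_2$ and Lemma 4.3(a) applies. If it is, then $R=P_3\ne P_1$. For $\lambda$ opposite to $2$ we have $[W_2(\lambda),V_3]\le Z_\lambda\cap Z_2=P_1$. So $W_3^\circ(1,2)\cap Q_3\le Q_4$, and Lemma 4.3(b) applies.

Hence $W'=P_1$, and $R=P_3$ for every critical path. Our path is therefore straight at $2$, $A$ covers $T_1$, and $W\cap Q_3$ centralizes $V_3$. It follows that $A$ is quadratic on $W/V_1$ with index at most $q^2$.

If $W$ centralized $V_3$, then $E_1$ would centralize $W/Z(W)$ and $W$ would be abelian. So $W\not\le Q_3$, and $[C_{Q_1}(W),A]\le P_3$. Thus $E_1$ centralizes $C_{Q_1}(W)/V_1$, and $I_0=W_2(2)\cap Z(W)$ is normal in $G_1$.

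We have $W_2(2)=I_0W_2^\circ(2,1)$. Indeed, if $V_\mu\not\le I_0$ with $\mu$ in the class of $1$, then some critical path is closed at $\mu$, and Lemma 8.7 applies.

For $\lambda$ opposite to $2$, $[W_2(\lambda),Q_1]\le V_1Q_2'$. So $[W,Q_1]\le Q_\mu$ for all $\mu\in\Delta(2)$. It therefore centralizes $W_2(2)$, and so $W$. Hence $[W,Q_1]\le I_0$.

**Step 2.** Let $M=M_2(2)$, written additively. For $\mu\in\Delta(2)$ let $X_\mu$ and $H_\mu$ be the images of $V_\mu$ and $C_{W_2(2)}(W_3(\mu))$. Then $[M,T_\mu]\le H_\mu$ and $[H_\mu,T_\mu]\le X_\mu$, where $T_\mu$ now denotes the image of $S_{2\mu}$ in $\bar G_2$. So $H_0=\bigcap H_\mu$ is central for $E_2$.

Let $K_\mu$ be the intersection of the $H_{\mu'}$ over the class of $\mu$, and let $\Gamma_\mu$ be generated by the corresponding $W_3(\mu')$. Commutation embeds $M/K_\mu$ in $\mathrm{Hom}(\Gamma_\mu,P_\mu)$, with each $X_\nu$ mapping to an $\mathbb F_q$-subspace. Likewise $W/Z(W)$ is a symplectic $\mathbb F_q$-space. Hence $\Gamma_\mu$ induces the full $\mathbb F_q$-dual of $M/K_\mu$.

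Let $\mu$ be opposite to $1$. An element of $\Gamma_\mu$ killing $X_1$ lies in $C_1$. Also $[I_0,C_1]$ is an $E_1$-invariant subgroup of $Z_2$, so lies in $P_1$. As $P_1\cap P_\mu=1$, such an element kills $H_1$. Therefore

$$H_1\le X_1+K_\mu .$$

There are two cases.

- (a) $K_\mu=H_\mu$. Then $X_1+H_\mu=H_1+H_\mu$ is invariant under $R_2$ and $T_\mu$, so it equals $M$.
- (b) $|H_\mu:K_\mu|=q$ and $H_1=X_1\oplus K_\mu$. Then all $K_\mu$ equal $H_0$, and $[M/H_0,T_1]$ is the image of $X_1$. So $M/H_0$ is natural. As $R_2$ moves $H_1$, its kernel is not $R_2$, and $q\le3$.

In both cases $|W_2(2):I_0|=|M:H_1|=q$.

**Step 3: $p$ is odd.** Suppose $p=2$. For $a\in A$ and $w\in W_2(\lambda)$ with $\lambda\in\Delta(1)$, the element $u=[w,a]$ lies in $W_3(1)\cap W_3(3)$ and is inverted by both $w$ and $a$. So $u^2\in P_1\cap P_3=1$, that is, $[w,w^a]=1$.

Hence every involution of $\bar L_1$ maps the line of $W_2(\lambda)$ in $W/Z(W)$ to a perpendicular line. Any two such lines are interchanged by an involution. For $q=2$ this is seen in a dihedral group, and for $q>2$ the induced group is $\mathrm{SL}_2(q)$ by Lemma 2.5. So $W$ is abelian, a contradiction.

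By Lemma 2.6, $W/I_0$ is natural, and so $C_W(W_2(2))=W_2(2)$. Moreover $C_1=W(C_1\cap Q_3)$ and $[C_1\cap Q_3,A]\le[W_3(3),Q_3]\le W$. So $Y_1$ centralizes $C_{Q_2}(W_2(2))/W_2(2)$, and $W_2(2)$ is faithful for $\bar L_2$.

**Step 4.** Let $q=3$, and let $g\in G_{12}$ act as scalars $\varepsilon$ on $Z_2$ and $\eta$ on $M/H_0$. It acts as $\varepsilon\eta$ on $S_{12}/Q_1\cong\mathrm{Hom}(X_1,Z_2/P_1)$ and on $W/W_2(2)\cong\mathrm{Hom}(M/H_1,P_1)$. The commutator of these two groups is $W_2(2)/I_0$, so $\eta=(\varepsilon\eta)^2=1$. This excludes case (b).

In case (a), $M/H_0$ embeds in the sum of the $q+1$ lines $M/H_\mu$. As $\mathbb F_pR_2$-modules these are all isomorphic or pairwise non-isomorphic.

In the latter case the embedding is onto. An element of $T_1$ then has index at least $q^{q(1-1/p)}$ on $M$, and at most $q^2$, so $q=3$. But then $R_2$ induces all even sign changes, including $-1$, which we have just excluded.

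So $R_2$ induces a cyclic group on $M/H_0$, centralized by $L_2$. By Lemma 2.6(a), $\bar L_2\cong\mathrm{SL}_2(q)$.

Finally $\bar L_1$ is faithful on the two natural modules $U_1$ and $W/I_0$. If their kernels differ, then $q=3$ and some involution in $Z(\bar L_1)$ centralizes $V_1$. It then centralizes $\bar L_2$, against Lemma 4.2. ∎

### 8.5. $n=4$

**Proposition 8.10.** *If $n=4$ and $V_\beta$ is small, the amalgam is a weak BN-pair.*

*Proof.* **Step 1.** Take a path open at $1$. If $|V_\beta|>q^3$, then $R\not\le Z_2$ by Lemma 8.2(a), so it is open at $3$ too. In all cases $[C_1,A]\le RZ_2\le V_1$. So $[C_1,E_1]\le V_1$ and $\bar L_\beta\cong\mathrm{SL}_2(q)$.

Some critical path is straight. Otherwise take non-commuting $V_\mu,V_{\mu'}$ in one class opposite to $1$, and $y\in Y_1\setminus Q_2$. Then $V_\mu\le V_\mu^yV_1$ centralizes $V_{\mu'}$, a contradiction. Lemma 8.2(a) now gives $|V_\beta|=q^3$.

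Put $Z=Z_2$ and $W=W_2(2)$, so that $W'=\Phi(W)=Z$ and $Q_2=WC_1$. The group $Y_1$ centralizes $Q_2/W$ and $Z(W)/Z$. So $M=W/Z(W)$ is faithful for $\bar L_2$.

Let $M_1>M_2\ge X$ be the images of $W\cap Q_1$, $W\cap C_1$ and $V_1$. Then $|M:M_1|=|M_1:M_2|=|X|=q$ and $[M_2,Y_1]\le X$. Also $[M,y]$ covers $M_1/M_2$ for $y\in Y_1\setminus Q_2$. The group $(W\cap C_1)'$ is $E_1$-invariant, so lies in $P_1$.

Suppose for a contradiction that $\bar R_2\ne1$. Then $K=[\bar R_2,T_2]\ne1$, by Lemma 2.6(a).

**Step 2.** Let $p=2<q$. As $y$ centralizes $[M,y]$, we have $\iota(M,y)\le q^2$. So we are in the equality case of Lemma 2.4(a). Distinct components commute, and each has commutator subgroup of order 2 in $Z$. They therefore map equivariantly onto the 15 non-trivial elements of $Z$. But $y$ moves twelve of these and only four components, a contradiction.

**Step 3.** So $p$ is odd or $q=2$. Then $S_{12}$ acts $\mathbb F_q$-linearly on $V_1$; for odd $p$, split $V_1$ using the central involution of $\bar L_1$. Hence $M\le\mathrm{Hom}(W,Z)$ is an $\mathbb F_qL_2$-module, and commutation is $\mathbb F_q$-bilinear.

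Reducing modulo the groups $P_\mu$ gives a pencil of $q+1$ alternating forms $f_\mu$, each preserved by $R_2$, with no common radical. As $M_2$ is $f_1$-isotropic, their common rank is 2 or 4.

If the rank is 2, then $\dim M=3$, and there is an invariant plane $H$ with $H\otimes M/H\cong Z$. Since $L_2$ centralizes the line $M/H$, $R_2$ acts trivially on $M$, which is false.

So the rank is 4. The radical $D_1$ of $f_1$ lies in $M_2$ and meets $X$ trivially, so $T_2$ and $K$ centralize it. Radicals of distinct forms intersect trivially and are perpendicular for all the forms.

Suppose $D_1$ is not totally isotropic. Each of the other $q$ radicals contributes at least 2 to the rank of $f_1$. So $q=2$, and $M$ is the direct sum of the three radicals, which are planes. In suitable $\mathbb F_4$-coordinates, $T_2$ interchanges the last two and $K$ contains $(1,\omega,\omega^{-1})$. Its conjugates generate the scalar $\omega$. This centralizes $T_2$ and so normalizes $X$, which is absurd.

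So $M_0=\sum D_\mu$ is totally isotropic, and $\dim M_0/D_1\le2$. If $\dim M_0=2\dim D_1$, the $D_\mu$ are pairwise complementary, hence isomorphic as $R_2$-modules. Otherwise they are $q+1$ lines spanning a 3-space, and by 2-transitivity $R_2$ acts on all of them by the same character. In either case $K$ centralizes $M_0$.

Every $f_\mu$ is therefore non-degenerate on $[M,K]$. This is impossible in dimension 2, so $[M,K]=M$ has dimension 4. The Pfaffian is then an anisotropic binary quadratic form invariant under $\mathrm{SL}_2(q)$. So it is constant on non-zero vectors, and $q=2$.

By Lemma 2.4(b), $\bar L_2\cong3^2{:}2$, and $X$ has nine conjugates. Also $Z(W)=Z$, since $C_{Q_2}(E_2)=1$. So squaring defines three non-degenerate quadratic forms on $M$, each the sum of the other two. They have at most $(16+3\cdot4)/4=7$ common zeros. But they vanish on the nine conjugates of $X$, a final contradiction. ∎

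Propositions 5.1, 6.1, 7.1, 8.4 and 8.8–8.10 cover all cases. This proves Theorem B, and with it the Main Theorem.
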